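\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathcal D}
\newcommand{\Id}{{\rm Id}}
\newcommand{\e}{\mathbf e}
\newcommand{\dd}{\,{\rm d}}

\title{A Short Proof of the Controllability of 3D Low Reynolds Swimmers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loh\'eac and Munnier proved that a deformable body in a three-dimensional Stokes fluid can follow any trajectory while performing any prescribed shape changes, both up to an arbitrarily small error. We give a short proof of this theorem, including the analyticity of the control, the self-propelled constraints and the exact initial and final shapes. The control is the sum of an analytic path of shapes and of fast oscillations along four strokes. The strokes are found by counting dimensions, and the only flows that need to be known explicitly are those around a translating or rotating sphere. One more paragraph gives the second theorem of the same authors, on swimming with four generic elementary deformations.
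\end{abstract}

\section{Introduction}
\subsection{Context}
The study of swimming without inertia goes back to Taylor \cite{Taylor} and Lighthill \cite{Lighthill}. Shapere and Wilczek \cite{SW} described it by a connection on the space of shapes, whose curvature gives the displacement produced by a small stroke (see also \cite{KEM}). For a body of arbitrary shape, the control problem was solved by Loh\'eac and Munnier \cite{LM}. Their main theorem, on \emph{synchronized swimming}, says that the shape and the position of the body can be prescribed independently, up to any tolerance. Related results are the generic controllability of swimmers in a perfect fluid \cite{CM}, and of ciliated swimmers, which act on the fluid through tangential displacements of their surface \cite{LT}.

The proof in \cite{LM} constructs a connected analytic Banach manifold of ``swimmer signatures'', and finds one controllable signature by a long computation of shape derivatives with spherical harmonics. It then applies the Rashevsky--Chow and Orbit theorems on short time intervals, glues the resulting controls and smooths them. The proof given here needs none of these steps and invokes no result of \cite{LM}. From fluid mechanics it takes only the well-posedness of the exterior Stokes problem and the classical stress on a rigid sphere, both stated in Appendix~\ref{app:stokes}.

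Several ideas are borrowed. Pulling the Stokes problem back to a fixed domain to obtain analyticity, and using analyticity to pass from the sphere to other shapes, come from \cite{LM}, which follows \cite{CM}. The role of the Lie bracket of deformation fields in the curvature is known from \cite{SW,KEM}, and the velocity of a spherical swimmer from \cite{SS}. Fast oscillations are a standard way of moving along brackets \cite{KJ,Liu}, and the circular motions of Section~\ref{sec:path} are those that steer Brockett's integrator \cite{Brockett}. Our contribution is the construction of strokes satisfying any finite set of orthogonality conditions, and its combination with a single analytic path that passes through the sphere.

\subsection{Modeling}
The model is that of \cite{LM}.

\subsubsection*{Kinematics}
The orientation $R\in{\rm SO}(3)$ and position $\mathbf r\in\R^3$ of the body, and its angular and linear velocities $\boldsymbol\Omega,\mathbf v$ in the body frame $(\e_1,\e_2,\e_3)$, are written as $4\times4$ matrices:
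\[
g=\begin{pmatrix}R&\mathbf r\\0&1\end{pmatrix}\in{\rm SE}(3),\qquad
g^{-1}\dot g=\begin{pmatrix}\hat{\boldsymbol\Omega}&\mathbf v\\0&0\end{pmatrix}\in\mathfrak{se}(3),\qquad
\hat{\boldsymbol\Omega}x:=\boldsymbol\Omega\times x .
\]
We identify the second matrix with $(\boldsymbol\Omega,\mathbf v)\in\R^6$. Indices of the vectors $\e_j$ are taken modulo $3$.

\subsubsection*{Shape Changes}
Let $B$ be the unit ball, $\Sigma:=\partial B$, $F:=\R^3\setminus\bar B$ and $E:=C^1_0(\R^3)^3$. A \emph{shape} is an element $\vartheta$ of $\D:=D^1_0(\R^3)$, the component of $0$ in the open set of those $\vartheta\in E$ for which $\varTheta:=\Id+\vartheta$ is a $C^1$ diffeomorphism of $\R^3$ (see Appendix~\ref{app:spaces}). In the body frame, the swimmer occupies $\varTheta(\bar B)$ and the fluid occupies $\varTheta(F)$. A \emph{control} is a path $t\mapsto\vartheta_t$ in $W^{1,1}([0,T],\D)$.

\subsubsection*{The Flow}
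The viscosity cancels from the equation of motion, so we take it equal to $1$. For $\mathbf h\in H^{1/2}(\Sigma)^3$, let $\mathbf u[\mathbf h]$ be the velocity in the solution of
\[
-\Delta\mathbf u+\nabla p=0,\quad \nabla\cdot\mathbf u=0\quad\text{in }\varTheta(F),\qquad
\mathbf u=\mathbf h\circ\varTheta^{-1}\quad\text{on }\varTheta(\Sigma)
\]
given by Theorem~\ref{thm:stokes}. With $D(\mathbf u)$ the symmetric part of $\nabla\mathbf u$, put
\[
b_\vartheta(\mathbf h,\mathbf h'):=2\int_{\varTheta(F)}D(\mathbf u[\mathbf h]):D(\mathbf u[\mathbf h'])\dd x .
\]

\subsubsection*{Dynamics}
Let $\rho_i(x):=\e_i\times x$ and $\rho_{i+3}(x):=\e_i$ for $i=1,2,3$. For $V\in E$ and $1\le i,j\le6$, define
\[
\mathbb M(\vartheta)_{ij}:=b_\vartheta(\rho_i\circ\varTheta,\rho_j\circ\varTheta),\qquad
(\mathbb N(\vartheta)V)_i:=b_\vartheta(\rho_i\circ\varTheta,V).
\]
The matrix $\mathbb M(\vartheta)$ is positive definite, because a flow with $D(\mathbf u)=0$ is rigid, and no nonzero rigid field decays at infinity. By Green's formula, the total force and torque vanish exactly when $\mathbb M(\vartheta)(\boldsymbol\Omega,\mathbf v)+\mathbb N(\vartheta)\dot\vartheta=0$. The equation of motion is therefore
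\begin{equation}\label{dyn}
\dot g=g\,\big(A(\vartheta_t)\dot\vartheta_t\big),\qquad
A(\vartheta):=-\mathbb M(\vartheta)^{-1}\mathbb N(\vartheta)\in\mathcal L(E,\mathfrak{se}(3)).
\end{equation}
We shall see in Section~\ref{sec:sens} that $A$ is continuous. Thus \eqref{dyn} is a linear equation with integrable coefficients in $\mathfrak{se}(3)$, and it has a unique absolutely continuous solution in ${\rm SE}(3)$ for each initial value.

\subsubsection*{Self-propelled constraints}
Write
\[
U\wedge V:=\int_\Sigma U\times V\dd\sigma,\qquad E_0:=\Big\{V\in E:\ \int_\Sigma V\dd\sigma=0\Big\}.
\]
A control is \emph{allowable} if $\int_\Sigma\varTheta_t\dd\sigma=0$ and $\varTheta_t\wedge\dot\varTheta_t=0$, that is, if
\begin{equation}\label{constraints}
\vartheta_t\in E_0\ \text{ for all }t,\qquad \varTheta_t\wedge\dot\vartheta_t=0\ \text{ for a.e. }t .
\end{equation}
The set of allowable controls on $[0,T]$ is denoted by $\mathcal A$.

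For scalar or vector functions $f,f'$, we write $f\perp f'$ when every component of $f$ is orthogonal in $L^2(\Sigma)$ to every component of $f'$. Note that $U\perp V$ implies $U\wedge V=0$.

\subsection{Main results}
The first statement is the main theorem of \cite{LM}. There the reference shape changes are assumed to lie in $\mathcal A$; our proof uses slightly less.

\begin{theorem}[Synchronized Swimming]\label{thm:sync}
Let $\bar\vartheta:[0,T]\to\D\cap E_0$ be continuous (for instance, $\bar\vartheta\in\mathcal A$), let $(\bar R,\bar{\mathbf r}):[0,T]\to{\rm SO}(3)\times\R^3$ be continuous, and let $\varepsilon>0$. There is an analytic control $\vartheta\in\mathcal A$ with $\vartheta_0=\bar\vartheta_0$ and $\vartheta_T=\bar\vartheta_T$ such that the solution $(R,\mathbf r)$ of \eqref{dyn} starting from $(\bar R(0),\bar{\mathbf r}(0))$ satisfies
\[
\sup_{t\in[0,T]}\Big(\|\vartheta_t-\bar\vartheta_t\|_E+\|R(t)-\bar R(t)\|+\|\mathbf r(t)-\bar{\mathbf r}(t)\|\Big)<\varepsilon .
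\]
\end{theorem}

The same tools give the second theorem of \cite{LM}. For $\vartheta\in\D\cap E_0$, let $\mathcal C(\vartheta)$ be the set of all $\mathcal V=(V_1,\dots,V_4)\in E_0^4$ with $\varTheta\wedge V_i=0$ and $V_i\wedge V_j=0$ for all $i,j$. As in \cite{LM}, genericity is understood in the topological sense.

\begin{theorem}[Freestyle Swimming]\label{thm:free}
Arbitrarily close to any $\bar\vartheta\in\D\cap E_0$ there is a shape $\vartheta\in\D\cap E_0$ such that all $\mathcal V$ in an open dense subset of $\mathcal C(\vartheta)$ have the following property. For every continuous $\bar g:[0,T]\to{\rm SE}(3)$ and every $\varepsilon>0$, there is an analytic $s:[0,T]\to\R^4$ such that $\vartheta+\sum_is_i(t)V_i$ belongs to $\mathcal A$ and the corresponding solution of \eqref{dyn} with $g(0)=\bar g(0)$ satisfies $\sup_t\|g(t)-\bar g(t)\|<\varepsilon$.
\end{theorem}

Rescaling time preserves \eqref{dyn} and \eqref{constraints}, so we take $T=1$ from now on.

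The proof of Theorem~\ref{thm:sync} runs as follows. We approximate $\bar\vartheta$ by an allowable analytic path, chosen so that its continuation reaches the unit sphere at the fictitious time $t=2$. This path involves only finitely many functions of $x$. We then pick four strokes that are orthogonal to all of these functions, so that adding them respects the constraints, and whose six curvatures span $\mathfrak{se}(3)$ at the sphere. By analyticity in $t$, the curvatures span at all but finitely many times. Fast oscillations along the strokes then steer the body as we please.

\subsection{Outline of the paper}
Section~\ref{sec:path} constructs the path and Section~\ref{sec:sens} shows that $A$ is analytic. Section~\ref{sec:control} treats the oscillations and the strokes. The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} concludes. The appendices contain the function spaces and the two quoted facts on Stokes flows.

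\section{Allowable Shape Changes through the Sphere}\label{sec:path}

\begin{proposition}\label{prop:path}
Let $\bar\vartheta:[0,1]\to\D\cap E_0$ be continuous and let $\varepsilon>0$. There is an analytic path $\xi:[0,2]\to\D$ that satisfies \eqref{constraints}, takes its values in a finite dimensional subspace of $E$, and is such that
\[
\xi_0=\bar\vartheta_0,\qquad \xi_1=\bar\vartheta_1,\qquad \xi_2=0,\qquad
\sup_{t\in[0,1]}\|\xi_t-\bar\vartheta_t\|_E<\varepsilon .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1 (extension to the sphere).}
As $\D$ is open and connected, some continuous path $\eta:[1,2]\to\D$ joins $\bar\vartheta_1$ to $0$. The mean value $c(t)$ of $\eta_t$ on $\Sigma$ vanishes at $t=1$ and $t=2$. Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ on $\Sigma$ and set $\bar\vartheta_t:=\eta_t-\chi\,c(t)$ for $t\in[1,2]$. If $\|\nabla\chi\|_\infty$ is small enough, then all the maps $\Id+\bar\vartheta_t$ are diffeomorphisms, by \eqref{open} and the compactness of $[1,2]$. So $\bar\vartheta$ is now a continuous path $[0,2]\to\D\cap E_0$ ending at $0$. We may assume that $\varepsilon$ is smaller than the distance from this path to $E\setminus\D$.

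\textbf{Step 2 (polynomial approximation).}
The function $\tau(t):=t-\sin(2\pi t)/(2\pi)$ is a homeomorphism of $[0,2]$ that fixes $0,1,2$, and $\dot\tau=2\sin^2(\pi t)$. Approximate $\bar\vartheta\circ\tau^{-1}$ uniformly by its Bernstein polynomials, and add the Lagrange interpolant of the error at $0,1,2$. This gives a polynomial $q$ with coefficients in $E_0$ such that $q\circ\tau$ is uniformly within $\varepsilon/2$ of $\bar\vartheta$ and equals it at $0,1,2$. For $Q_t:=\Id+q(\tau(t))$, the chain rule gives
\[
Q_t\wedge\dot Q_t=\sin^2(\pi t)\sum_{j=1}^3m_j(t)\,\e_j
\]
with analytic functions $m_j$.

\textbf{Step 3 (restoring the second constraint).}
Choose $\psi_1,\psi_2,\psi_3\in C_c^\infty(\R^3)$, orthonormal in $L^2(\Sigma)$ and orthogonal to $1$, to $\Id$ and to the coefficients of $q$. This is possible because there are only finitely many conditions. For $\delta>0$, set
\[
\alpha_j(t):=-\delta^{-2}\int_0^tm_j,\qquad
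c_j(t):=\delta\sin(\pi t)\big(\cos\alpha_j(t)\,\e_{j+1}+\sin\alpha_j(t)\,\e_{j+2}\big),
\]
and define $\xi_t:=q(\tau(t))+\sum_j\psi_j\,c_j(t)\in E_0$. We have
\[
c_j\times\dot c_j=\delta^2\sin^2(\pi t)\,\dot\alpha_j\,\e_j=-\sin^2(\pi t)\,m_j\,\e_j .
\]
By orthogonality, it follows that
\[
(\Id+\xi_t)\wedge\dot\xi_t=Q_t\wedge\dot Q_t+\sum_jc_j\times\dot c_j=0 .
\]
The added term vanishes at $t=0,1,2$, and its norm is less than $\varepsilon/2$ when $\delta$ is small.
\end{proof}

\section{Sensitivity Analysis of the Dynamics}\label{sec:sens}

\begin{proposition}\label{prop:analytic}
The map $A:\D\to\mathcal L(E,\mathfrak{se}(3))$ is analytic.
\end{proposition}

\begin{proof}
Inversion in a Banach algebra is analytic, by the Neumann series. Hence $K:=(\nabla\varTheta)^{-1}$ and $J:=\det\nabla\varTheta>0$ are analytic functions of $\vartheta\in\D$ with values in $L^\infty$. Since $\varTheta$ is bi-Lipschitz, composition with $\varTheta$ identifies the spaces of Theorem~\ref{thm:stokes} on $\varTheta(F)$ with those on $F$. It turns the isomorphism of that theorem into the isomorphism
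\[
S_\vartheta(U,P):=\Big(\varPhi\mapsto\int_F\big[(\nabla U\,K):(\nabla\varPhi\,K)-P\operatorname{tr}(\nabla\varPhi\,K)\big]J\dd x,\ \ \operatorname{tr}(\nabla U\,K),\ \ U|_\Sigma\Big),
\]
which acts between spaces independent of $\vartheta$. This operator is a continuous polynomial in $(K,J)$. So $S_\vartheta$ and $S_\vartheta^{-1}$ are analytic in $\vartheta$ for the operator norm.

If $U_{\mathbf h}$ denotes the velocity component of $S_\vartheta^{-1}(0,0,\mathbf h)$, then
\[
b_\vartheta(\mathbf h,\mathbf h')=2\int_F\operatorname{sym}(\nabla U_{\mathbf h}K):\operatorname{sym}(\nabla U_{\mathbf h'}K)\,J\dd x .
\]
Therefore $b_\vartheta$ is analytic in $\vartheta$ as a bounded bilinear form on $H^{1/2}(\Sigma)^3$. Finally, $\rho_i\circ\varTheta|_\Sigma$ is a continuous affine function of $\vartheta$, so $\mathbb M$, $\mathbb N$ and $A$ are analytic.
\end{proof}

\section{Control Problem}\label{sec:control}
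\subsection{Tracking by fast oscillations}
We denote by $\partial_UA(\vartheta)$ the derivative of $A$ at $\vartheta$ in the direction $U$.

\begin{definition}
The \emph{curvature} at $\vartheta\in\D$ is the bilinear map $E\times E\to\mathfrak{se}(3)$ given by
\[
\mathbf F_\vartheta(U,V):=\partial_UA(\vartheta)V-\partial_VA(\vartheta)U+\big[A(\vartheta)U,\,A(\vartheta)V\big],
\]
where the bracket is the commutator of matrices. For $\mathcal V=(V_1,\dots,V_4)\in E^4$, we let $\Lambda(\vartheta,\mathcal V)$ be the determinant of the six vectors $\mathbf F_\vartheta(V_i,V_j)\in\R^6$, $i<j$, taken in a fixed order.
\end{definition}

The function $\Lambda$ is analytic in $\vartheta$ by Proposition~\ref{prop:analytic}. In $\mathcal V$, it is a continuous homogeneous polynomial.

\begin{proposition}\label{prop:track}
Let $\xi:[0,1]\to\D$ be analytic, and let $\mathcal V\in E^4$ satisfy $\Lambda(\xi_t,\mathcal V)\ne0$ for a.e.\ $t$. For every continuous $\bar g:[0,1]\to{\rm SE}(3)$ and every $\varepsilon>0$, there is a path $z_t=\sum_is_i(t)V_i$, with $s$ analytic, such that:
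\begin{enumerate}
\item $z_0=z_1=0$, $\sup_t\|z_t\|_E<\varepsilon$, and $\xi+z$ takes its values in $\D$;
\item the solution of \eqref{dyn} with control $\xi+z$ and $g(0)=\bar g(0)$ satisfies $\sup_t\|g(t)-\bar g(t)\|<\varepsilon$.
\end{enumerate}
\end{proposition}

We first record a standard stability property.

\begin{lemma}\label{lem:stab}
Let $a$ and $a_k$ be matrix functions on $[0,1]$, bounded in $L^1$, such that $c_k(t):=\int_0^t(a_k-a)$ tends to $0$ uniformly. If $\dot h_k=h_ka_k$, $\dot h=ha$ and $h_k(0)=h(0)$, then $h_k\to h$ uniformly.
\end{lemma}

\begin{proof}
Integration by parts gives $h_k(t)-h(t)=\int_0^t(h_k-h)a_k+h(t)c_k(t)-\int_0^t\dot h\,c_k$. The last two terms tend to $0$ uniformly, and Gr\"onwall's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:track}]
List the pairs $(V_i,V_j)$, $i<j$, as $(U_l,U_l')$, $1\le l\le6$, and set $\mathbf F_l(t):=\mathbf F_{\xi_t}(U_l,U_l')$. Below, $A$ and its derivatives are evaluated at $\xi_t$ unless stated otherwise.

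\textbf{Step 1 (choice of the amplitudes).}
Consider the functions $\sin^2(\pi t)\sum_l\gamma_l(t)\mathbf F_l(t)$, where the $\gamma_l$ are polynomials. They are dense in $L^2([0,1],\R^6)$. Indeed, if $f$ is orthogonal to all of them, then $f\cdot\mathbf F_l=0$ a.e.\ for each $l$, and the $\mathbf F_l(t)$ form a basis for a.e.\ $t$.

Interpolating $\bar g$ by arcs of one-parameter subgroups on a fine subdivision, we may assume that $\bar g^{-1}\dot{\bar g}$ is piecewise constant. By density and Lemma~\ref{lem:stab}, a second uniformly small change of $\bar g$, keeping $\bar g(0)$, lets us assume that
\[
\dot{\bar g}=\bar g\,a,\qquad a:=A\dot\xi+\sin^2(\pi t)\sum_{l=1}^6\gamma_l\,\mathbf F_l ,
\]
for some polynomials $\gamma_l$.

\textbf{Step 2 (averaging).}
For a large integer $k$, take
\begin{equation}\label{osc}
z_t:=\sin(\pi t)\sum_{l=1}^6\sqrt{\frac2{kl}}\,\Big(\cos(klt)\,U_l+\gamma_l(t)\sin(klt)\,U_l'\Big).
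\end{equation}
Uniformly in $t$, we have $z=O(k^{-1/2})$, which gives the first assertion, and
\[
\dot z_t=\sin(\pi t)\sum_{l=1}^6\sqrt{2kl}\,\Big(-\sin(klt)\,U_l+\gamma_l(t)\cos(klt)\,U_l'\Big)+O(k^{-1/2}).
\]
By Taylor's formula,
\[
g^{-1}\dot g=A(\xi+z)(\dot\xi+\dot z)=A\dot\xi+A\dot z+(\partial_zA)\dot z+O(k^{-1/2}).
\]
The only unbounded term is $A\dot z$. We remove it by setting $h_k:=g\,(\Id-Az)$, so that $h_k(0)=\bar g(0)$. Since $\frac{\rm d}{{\rm d}t}(Az)=A\dot z+O(k^{-1/2})$ and $g=h_k\,(\Id+O(k^{-1/2}))$, we get $\dot h_k=h_ka_k$ with
\[
a_k=A\dot\xi+\beta_t(z,\dot z)+O(k^{-1/2}),\qquad \beta_t(U,V):=(\partial_UA)V-(AV)(AU).
\]
Observe that $\beta_t(U,V)-\beta_t(V,U)=\mathbf F_{\xi_t}(U,V)$. Now expand $\beta_t(z,\dot z)$ by bilinearity. The only products with nonzero mean are $\cos^2(klt)$ and $\sin^2(klt)$, and their means contribute
\[
\sin^2(\pi t)\sum_l\gamma_l\,\big(\beta_t(U_l,U_l')-\beta_t(U_l',U_l)\big)=\sin^2(\pi t)\sum_l\gamma_l\,\mathbf F_l .
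\]
Hence, up to $O(k^{-1/2})$, the difference $a_k-a$ is a finite sum of terms $f(t)\cos(nkt)$ and $f(t)\sin(nkt)$, with $n\ge1$ and $f$ smooth and independent of $k$. These terms are bounded and their primitives are $O(1/k)$. By Lemma~\ref{lem:stab}, $h_k\to\bar g$ uniformly, and therefore $g\to\bar g$ uniformly.
\end{proof}

\subsection{Building four strokes for the sphere}
By Green's formula, $b_0(\rho_i,V)$ is the integral over $\Sigma$ of $V$ against the stress of the flow $\mathbf u[\rho_i]$. So \eqref{stress} gives $\mathbb M(0)={\rm diag}(8\pi\Id,6\pi\Id)$ and the formula of Stone and Samuel \cite{SS}:
\begin{equation}\label{sphere}
A(0)V=-\frac1{8\pi}\int_\Sigma\big(3\,x\times V,\ 2\,V\big)\dd\sigma .
\end{equation}
For tangential strokes, this formula already determines the curvature.

\begin{lemma}\label{lem:bracket}
Let $U,V\in C_c^\infty(\R^3)^3$ be tangent to $\Sigma$, with $A(0)U=A(0)V=0$. Then
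\[
\mathbf F_0(U,V)=-A(0)\big(\nabla V\,U-\nabla U\,V\big).
\]
\end{lemma}

\begin{proof}
The flow $\varphi_s$ of $U$ preserves $B$, and $s\mapsto\varphi_s-\Id$ is a smooth path in $\D$ with velocity $U$ at $s=0$. By its definition, $A(\vartheta)V$ depends only on the fluid domain $\varTheta(F)$ and on the boundary velocity $V\circ\varTheta^{-1}$. Hence
\[
A(\varphi_s-\Id)V=A(0)(V\circ\varphi_{-s}).
\]
Differentiating at $s=0$ gives $\partial_UA(0)V=-A(0)(\nabla V\,U)$. The same holds with $U$ and $V$ exchanged, and the commutator in $\mathbf F_0(U,V)$ is zero.
\end{proof}

\begin{proposition}\label{prop:strokes}
Let $\mathcal H$ be a finite dimensional space of continuous functions on $\Sigma$. There is $\mathcal W=(W_1,\dots,W_4)\in E^4$ such that
\[
W_i\perp\mathcal H,\qquad W_i\times W_j\equiv0\quad(1\le i,j\le4),\qquad \Lambda(0,\mathcal W)\ne0 .
\]
\end{proposition}

\begin{proof}
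Enlarge $\mathcal H$ so that it contains $1,x_1,x_2,x_3$. By \eqref{sphere}, every field orthogonal to $\mathcal H$ is then in the kernel of $A(0)$.

Let $(y,\mathbf b)$ be one of the six pairs $(\pm\e_j,\e_{j+1})$, and let $0<\delta<1/2$. The field $X(x):=(y\times\mathbf b)\times x$ is tangent to $\Sigma$, and $X(y)=\mathbf b$. For a smooth function $a$ supported in the ball $B(y,\delta)$, put
\[
U:=aX,\qquad U':=(\mathbf b\cdot x)\,aX .
\]
The requirements $U\perp\mathcal H$ and $U'\perp\mathcal H$ are finitely many homogeneous linear conditions on $a|_\Sigma$, which ranges over an infinite dimensional space. We can thus satisfy them with $\int_\Sigma a^2\dd\sigma=1$. Since
\[
\nabla U'\,U-\nabla U\,U'=(\mathbf b\cdot U)\,U=a^2(\mathbf b\cdot X)\,X,
\]
Lemma~\ref{lem:bracket} and \eqref{sphere} give
\[
\mathbf F_0(U,U')=\frac1{8\pi}\int_\Sigma a^2\,(\mathbf b\cdot X)\,\big(3\,x\times X,\ 2X\big)\dd\sigma
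\ \xrightarrow[\ \delta\to0\ ]{}\ \frac1{8\pi}\big(3\,y\times\mathbf b,\ 2\,\mathbf b\big),
\]
because $a^2\dd\sigma$ is a probability measure carried by $B(y,\delta)$. The six limits $\frac1{8\pi}(\pm3\e_{j+2},2\e_{j+1})$ form a basis of $\R^6$. Fix $\delta$ so small that the six vectors $\mathbf F_0(U,U')$ also form a basis.

The six balls are disjoint. Label them by the six pairs $i<j$ in $\{1,2,3,4\}$, call $U_{ij},U_{ij}'$ the corresponding fields, and set
\[
W_i:=\sum_{j>i}U_{ij}+\sum_{j<i}U_{ji}' .
\]
On each ball, all the $W_i$ are scalar multiples of one field $X$, so $W_i\times W_j\equiv0$. For $i<j$, the supports of $W_i$ and $W_j$ meet only in the ball labeled $(i,j)$, where $W_i=U_{ij}$ and $W_j=U_{ij}'$. Lemma~\ref{lem:bracket} then gives $\mathbf F_0(W_i,W_j)=\mathbf F_0(U_{ij},U_{ij}')$, so $\Lambda(0,\mathcal W)\neq0$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

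\subsubsection*{Proof of Theorem~\ref{thm:sync}}
Let $\xi$ be the path given by Proposition~\ref{prop:path}. The restrictions to $\Sigma$ of $1$, of the components of $\Id$ and of the components of all the $\xi_t$ span a finite dimensional space $\mathcal H$. This space also contains the components of $\dot\xi_t$. Let $\mathcal W$ be given by Proposition~\ref{prop:strokes} for $\mathcal H$.

The function $t\mapsto\Lambda(\xi_t,\mathcal W)$ is analytic on $[0,2]$, and it is nonzero at $t=2$ because $\xi_2=0$. So it has finitely many zeros, and Proposition~\ref{prop:track} applies on $[0,1]$, with $\bar g$ the matrix of $(\bar R,\bar{\mathbf r})$. It provides an analytic control $\vartheta:=\xi+z$, with $z_t\in\operatorname{span}\mathcal W$, such that $\vartheta_0=\bar\vartheta_0$, $\vartheta_1=\bar\vartheta_1$, and $(\vartheta,g)$ is uniformly as close to $(\bar\vartheta,\bar g)$ as we wish.

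It remains to check \eqref{constraints}. Since $W_i\perp1$, we have $\vartheta_t\in E_0$. Moreover,
\[
\varTheta_t\wedge\dot\vartheta_t=(\Id+\xi_t)\wedge\dot\xi_t+(\Id+\xi_t)\wedge\dot z_t+z_t\wedge\dot\xi_t+z_t\wedge\dot z_t=0 .
\]
Here the first term vanishes because $\xi$ is allowable, the next two because $W_i\perp\mathcal H$, and the last because $W_i\times W_j\equiv0$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:free}}
Construct $\xi$ and $\mathcal W$ as above for the constant path $\bar\vartheta$. Take $\vartheta:=\xi_t$, for some $t\in[0,1]$ with $\Lambda(\xi_t,\mathcal W)\ne0$. Then $\vartheta$ is as close to $\bar\vartheta$ as we wish, and $\mathcal W\in\mathcal C(\vartheta)$. The set
\[
\mathcal O:=\{\mathcal V\in\mathcal C(\vartheta):\ \Lambda(\vartheta,\mathcal V)\ne0\}
\]
is open in $\mathcal C(\vartheta)$. Its elements have the required property, by Proposition~\ref{prop:track} applied to the constant path $\vartheta$; the controls obtained are allowable by the definition of $\mathcal C(\vartheta)$.

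To see that $\mathcal O$ is dense, let $\mathcal V\in\mathcal C(\vartheta)$. For $i<j$, choose vectors $\mathbf a_{ij},\mathbf b_{ij}\in\R^3$ with
\[
\mathbf a_{ij}\times\mathbf b_{ij}=-V_i\wedge W_j-W_i\wedge V_j .
\]
Choose also six functions $\psi_{ij}\in C_c^\infty(\R^3)$, orthonormal in $L^2(\Sigma)$ and orthogonal to $1$, to $\varTheta$ and to all the fields of $\mathcal V$ and $\mathcal W$. Define $\mathcal Y=(Y_1,\dots,Y_4)$ by
\[
Y_i:=\sum_{j>i}\psi_{ij}\,\mathbf a_{ij}+\sum_{j<i}\psi_{ji}\,\mathbf b_{ji}.
\]
Then $Y_i\wedge Y_j=\mathbf a_{ij}\times\mathbf b_{ij}$ for $i<j$. Expanding the constraints shows that $\mathcal V_\lambda:=\mathcal V+\lambda\mathcal Y+\lambda^2\mathcal W$ lies in $\mathcal C(\vartheta)$ for every $\lambda\in\R$. Now $\Lambda(\vartheta,\mathcal V_\lambda)$ is a polynomial in $\lambda$ with leading coefficient $\Lambda(\vartheta,\mathcal W)\ne0$. Hence $\mathcal V_\lambda\in\mathcal O$ for all small $\lambda\ne0$. \qed

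\section{Conclusion}\label{sec:concl}
Both controllability theorems of \cite{LM} follow from one observation: a sphere can be steered in every direction by four tangential strokes, and these can be chosen orthogonal to any finite family of functions. The control is the path of Proposition~\ref{prop:path} plus the oscillation \eqref{osc}, so it is analytic and allowable by construction. The existence of optimal controls, also considered in \cite{LM}, is a separate question that we have not addressed.

\appendix
\section{Function spaces}\label{app:spaces}
\begin{itemize}
\item $E=C^1_0(\R^3)^3$ is the Banach space of $C^1$ vector fields $V$ such that $V$ and $\nabla V$ tend to $0$ at infinity, normed by $\|V\|_\infty+\|\nabla V\|_\infty$.

\item Let $\vartheta\in E$ be such that $\varTheta=\Id+\vartheta$ is a $C^1$ diffeomorphism. Then $(\nabla\varTheta)^{-1}$ is bounded, since it is continuous and tends to $\Id$ at infinity. For $V\in E$,
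\begin{equation}\label{open}
\|\nabla V\|_\infty\,\|(\nabla\varTheta)^{-1}\|_\infty<1\quad\Longrightarrow\quad\varTheta+V\ \text{is a $C^1$ diffeomorphism},
\end{equation}
because $\varTheta+V=(\Id+V\circ\varTheta^{-1})\circ\varTheta$ and $V\circ\varTheta^{-1}$ is a contraction. So these $\vartheta$ form an open subset of $E$, and its component $\D$ containing $0$ is open and path-connected.

\item For an exterior domain $\mathcal F$, the space $W^1_0(\mathcal F)$ consists of the functions $u$ such that $(1+|x|^2)^{-1/2}u$ and $\nabla u$ are in $L^2(\mathcal F)$. The dual of its subspace of functions with zero trace is denoted by $W^{-1}_0(\mathcal F)$.

\item A map between Banach spaces is \emph{analytic} if it is locally the sum of a normally convergent power series. On a closed interval, this means analytic on a neighborhood of the interval.
\end{itemize}

\section{Stokes Problem}\label{app:stokes}
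\begin{theorem}[Girault and Sequeira \cite{GS}]\label{thm:stokes}
Let $\mathcal F\subset\R^3$ be the exterior of a bounded domain with connected Lipschitz boundary. The map
\[
(\mathbf u,p)\mapsto\big(-\Delta\mathbf u+\nabla p,\ \nabla\cdot\mathbf u,\ \mathbf u|_{\partial\mathcal F}\big)
\]
is an isomorphism from $W^1_0(\mathcal F)^3\times L^2(\mathcal F)$ onto $W^{-1}_0(\mathcal F)^3\times L^2(\mathcal F)\times H^{1/2}(\partial\mathcal F)^3$.
\end{theorem}

For $\mathcal F=F$, the Stokes flow with boundary value $\boldsymbol\Omega\times x+\mathbf v$ is Stokes' classical solution (see \cite{HB}). With $\mathbf n=-x$ the normal pointing into the ball, its stress on $\Sigma$ is
\begin{equation}\label{stress}
\big(2D(\mathbf u)-p\,\Id\big)\mathbf n=3\,\boldsymbol\Omega\times x+\tfrac32\,\mathbf v .
\end{equation}

\end{document}
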